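\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Open question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Convexity, analyticity and classification of the plugs for the $(1,p)$-Laplace equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
-\dv\Big(\frac{Du}{|Du|}+|Du|^{p-2}Du\Big)=f
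\]
with zero boundary values in a bounded convex domain of $\R^n$, where $n\ge2$, $p>1$ and $f$ is a positive constant. It models viscoplastic flows in pipes and facets of crystals. We prove that $u^{\frac{p-1}{p+1}}$ is concave on its support, and that the free boundary is analytic and nondegenerate at every point. This leads to a complete classification of the plugs $\{u=\max u\}$. They are exactly the analytic, uniformly convex bodies whose mean curvature is less than $f$ and whose ratio of perimeter to volume equals $f$.
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $1<p<\infty$, $p'=\frac p{p-1}$, $f>0$ is a constant, and $\Omega$ is a bounded convex domain in $\R^n$. In \cite{MM1,MM2}, Mosolov and Miasnikov considered, for $n=p=2$, the minimizer of
\begin{equation}\label{eq:J}
J(u)=\int_\Omega\Big(|Du|+\frac1p|Du|^p-fu\Big)\,dx,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
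It is the velocity of a Bingham fluid in a pipe with cross-section $\Omega$; see also Duvaut-Lions \cite{DL}. Other values of $p$ describe Herschel-Bulkley fluids, and $p=3$ arises in the theory of crystal surfaces \cite{Sp}. The Euler-Lagrange equation is
\begin{equation}\label{eq:main}
-\Delta_1u-\Delta_pu=f,\qquad\text{where }\Delta_ru=\dv(|Du|^{r-2}Du).
\end{equation}
The minimizer is unique and nonnegative. We always assume that $u\not\equiv0$, which means that $f$ exceeds the Cheeger constant $\inf_{E\subset\Omega}\Per(E)/|E|$. Set
\[
M=\max u,\qquad K=\{u=M\},\qquad \Omega_+=\{u>0\},\qquad G=\Omega_+\setminus K .
\]
The set $K$ moves as a rigid body and is called the \emph{plug}. The possibly empty set $\Omega\setminus\Omega_+$ is the \emph{stagnant zone}. The free boundary, or yield surface, is
\[
\Gamma=\partial K\cup(\Omega\cap\partial\Omega_+).
\]

The formation of plugs and stagnant zones in the plane was established in \cite{MM1,MM2}. Their regularity is harder to study, because the ellipticity ratio of \eqref{eq:main} is unbounded near $\Gamma$. Giga-Tsubouchi \cite{GT} showed that convex solutions are $C^1$. Tsubouchi \cite{Ts} removed the convexity assumption, and pointed out that little is known about the growth of the gradient near a facet. Here we ask whether the plug of a convex domain is convex, whether $\Gamma$ can have singular or degenerate points, and which shapes a plug can take. We know of no published answer to these questions, and we answer them in all dimensions.

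We begin with the classification. We write $H$ for the sum of the principal curvatures of the boundary of a convex set, so that $H\ge0$.

\begin{Theorem}\label{thm:class}
A set $K\subset\R^n$ is the plug of \eqref{eq:J} for some bounded convex domain $\Omega$ if and only if $K$ is a convex body, $\partial K$ is a real analytic hypersurface with positive principal curvatures, and
\begin{equation}\label{eq:class}
\max_{\partial K}H<f=\frac{\Per(K)}{|K|}.
\end{equation}
In particular, the family of plugs does not depend on $p$.
\end{Theorem}

For pipe flows, the classification takes an explicit form.

\begin{Corollary}\label{cor:plane}
Let $n=2$. The plugs of bounded convex domains are exactly the sets $K_0+\overline B_{1/f}$, where $K_0$ is a convex body of area $\pi/f^2$ bounded by an analytic curve of positive curvature.
\end{Corollary}

The necessity part of Theorem \ref{thm:class} rests on a concavity theorem and a regularity theorem. Without the term $\Delta_1u$, the function $u^{1/p'}$ is concave, by Makar-Limanov \cite{ML} and Kennington \cite{Ke} for $p=2$ and by Sakaguchi \cite{Sak} in general. For the $1$-Laplacian alone, see Alter-Caselles-Chambolle \cite{ACC} and the recent work of Gallo-Petitta-Squassina \cite{GPS}. The operator in \eqref{eq:main} is not homogeneous, and for such operators the level sets can fail to be convex, as Wang \cite{Wa} showed for the constant mean curvature equation.

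\begin{Theorem}\label{thm:concave}
The set $\Omega_+$ is convex, and $w=u^{\frac{p-1}{p+1}}$ is concave in $\Omega_+$. In $G$, the function $w$ is smooth, $Dw\neq0$ and $D^2w<0$.
\end{Theorem}

\begin{Theorem}\label{thm:reg}
The free boundary $\Gamma$ is a real analytic hypersurface. We have $H<f$ on $\partial K$ and $H>f$ on $\Omega\cap\partial\Omega_+$. Let $t=M-u$ near $\partial K$ and $t=u$ near $\Omega\cap\partial\Omega_+$. Then $g=(p't)^{1/p'}$ is $C^\infty$ in $G$ up to $\Gamma$, and
\begin{equation}\label{eq:fbc}
|Dg|^p=|f-H|\quad\text{on }\Gamma .
\end{equation}
\end{Theorem}

Thus $u$ has exactly the regularity of $(x_n)_+^{p'}$ across $\Gamma$. For a Bingham fluid it is locally $C^{1,1}$ and not $C^2$. For $p=3$ we obtain the exponent $3/2$ expected at the edge of a crystal facet.

Our proof of Theorem \ref{thm:reg} follows the approach of Jin-Tu-Xiong \cite{JTX} to the obstacle problem $\det D^2v=v^q\chi_{\{v>0\}}$, which builds on Savin \cite{Sav} and Huang-Tang-Wang \cite{HTW}; see \cite{JMSTX} for later progress. There, the free boundary becomes the trace on $\{s=0\}$ of a function $\psi(x',s)$ solving a singular elliptic equation. Their key observation is that $\psi_s/s$ solves an equation of the same type, whose strong drift makes bounded solutions H\"older continuous without any boundary condition. In the plane there is a formal reason to expect the same structure in \eqref{eq:main}. If $V$ is the Legendre transform of $M-u$ and $\sigma(y)=|y|+|y|^p/p$, then $\det D^2(fV-\sigma)=\det D^2\sigma$ for $y\ne0$. This is a Monge-Amp\`ere equation with an isolated singularity. The identity is special to $n=2$, but we show that the equation for $\psi_s/s$ persists in all dimensions.

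To use this equation, we must bound $\psi_s/s$ from above and below. In \cite{JTX}, such bounds come from affine invariance and Pogorelov estimates, which are not available here. Moreover, nondegeneracy is not a local property: there are radial solutions of \eqref{eq:main} in annuli that leave a sphere with $H=f$ at the slower rate $\operatorname{dist}^{\frac{p+1}{p-1}}$. We exclude this by a global argument. The identity $\Per(K)=f|K|$ produces a convex body inside $K$ with mean curvature strictly less than $f$, and its support function enters a maximum principle for the gradient.

\begin{question}
Is the exponent in Theorem \ref{thm:concave} optimal? How regular is $\partial\Omega_+$ where the stagnant zone ends on $\partial\Omega$? Our results do not address these points.
\end{question}

Section \ref{sec:concave} contains the basic properties of the plug and the proof of Theorem \ref{thm:concave}. The two-sided gradient estimate is derived in Section \ref{sec:growth}, and Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. In Section \ref{sec:class}, we show that the plug is uniformly convex, and prove Theorem \ref{thm:class} and Corollary \ref{cor:plane}.

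\section{The structure of the plug and concavity of the solution}\label{sec:concave}

We extend $u$ by zero outside $\Omega$. The constants $c,C>0$ may depend on $n,p,f$ and $\Omega$. Equation \eqref{eq:main} means that there is a vector field $z$ with $|z|\le1$ and $z\cdot Du=|Du|$ such that $\tau=z+|Du|^{p-2}Du$ satisfies
\begin{equation}\label{eq:weak}
\int\tau\cdot D\varphi=f\int\varphi\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega).
\end{equation}
If $\tau_U=z_U+|DU|^{p-2}DU$, with $|z_U|\le 1$ and $z_U\cdot DU=|DU|$, is associated with another function $U$, then
\begin{equation}\label{eq:mono}
(\tau-\tau_U)\cdot(Du-DU)>0\quad\text{wherever }Du\ne DU .
\end{equation}
Testing with $(u-U)_+$ gives the following.

\begin{Lemma}[Comparison principle]\label{lem:comp}
Let $O$ be a bounded open set, and let $0\le U\in C^1(\overline O)$ satisfy $-\dv\tau_U\ge f$ in $O$. If $(u-U)_+\in W_0^{1,p}(O)$, then $u\le U$ in $O$.
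\end{Lemma}

Let $d$ be the distance to a supporting hyperplane of $\Omega$. The barrier $U=\phi(d)$, with $\phi(0)=0$ and $(\phi')^{p-1}=f(\operatorname{diam}\Omega-d)$, shows that $u\le C\operatorname{dist}(\cdot,\partial\Omega)$. By \cite[Theorem 1.1]{Ts}, weak solutions of \eqref{eq:main} belong to $C^1(\Omega)$. Hence $u$ is continuous in $\R^n$, and by classical elliptic theory it is smooth where $Du\ne0$.

We also use two results of \cite{ACC}. Let $\mathcal C$ be a convex body of class $C^{1,1}$, and consider the functional $\Per(E)-\mu|E|$ on the subsets of $\mathcal C$.
\begin{itemize}
\item[(A1)] If $\mu$ exceeds the Cheeger constant of $\mathcal C$, there is a convex minimizer.
\item[(A2)] If $\mu\ge\Per(\mathcal C)/|\mathcal C|$ and $H\le\mu$ a.e. on $\partial\mathcal C$, then $\mathcal C$ is a minimizer.
\end{itemize}

\begin{Lemma}\label{lem:plug}
We have $\Per(K)=f|K|$, and $\Per(E)\ge f|E|$ for all $E\subset K$. Moreover, $|K\cap B_r(x_0)|>0$ for every $x_0\in K$ and $r>0$.
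\end{Lemma}

\begin{proof}
Since $Du$ is continuous and vanishes on $K$, we have $|\tau|\le1+o(1)$ near $K$. Testing \eqref{eq:weak} with mollifications of $\chi_E$ gives $f|E|\le\Per(E)$ for $E\subset K$. Testing with $(u-a)_+$ and using the coarea formula gives
\[
\int_a^M\Per(\{u>r\})\,dr\le f\int_a^M|\{u>r\}|\,dr .
\]
Hence $\Per(\{u>r_j\})\le f|\{u>r_j\}|$ for some $r_j\uparrow M$, and $\Per(K)\le f|K|$ by lower semicontinuity.

Let $x_0\in K$, let $r$ be small, and put $\theta=(u/M)^k$ with $k\ge1$. Testing with $\zeta\theta$, where $\zeta\ge0$ is a cutoff function in $B_r(x_0)$, we find
\[
\int\zeta|D\theta|\le C\int(\zeta+|D\zeta|)\theta,
\]
with $C$ independent of $k$. The same inequality holds for all higher powers of $\theta$. The Sobolev inequality in $W^{1,1}$ and Moser's iteration then give $1=\theta(x_0)\le Cr^{-n}\int_{B_r(x_0)}\theta$. Letting $k\to\infty$, we obtain $|K\cap B_r(x_0)|\ge cr^n$.
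\end{proof}

\begin{Lemma}\label{lem:trace}
If a convex body $\mathcal C$ minimizes $\Per(E)-f|E|$ among its subsets, then
\begin{equation}\label{eq:trace}
\int_{\partial\mathcal C}\varphi\le\int_{\mathcal C}|D\varphi|+f\int_{\mathcal C}\varphi\qquad\text{for all Lipschitz }\varphi\ge0 .
\end{equation}
The convex hull $K^*=\conv K$ is such a body.
\end{Lemma}

\begin{proof}
Comparing $\mathcal C$ with $\mathcal C\cap\{\varphi\le a\}$, we get
\[
\mathcal H^{n-1}(\partial\mathcal C\cap\{\varphi>a\})\le\Per(\{\varphi>a\};\operatorname{int}\mathcal C)+f|\mathcal C\cap\{\varphi>a\}| .
\]
Integration over $a>0$ gives \eqref{eq:trace}.

Now let $\mathcal C=K^*+\overline B_\eps$, $\mu>f$ and $I(E)=\Per(E)-\mu|E|$. By Lemma \ref{lem:plug}, the Cheeger constant of $\mathcal C$ is at most $f$. So (A1) provides a closed convex minimizer $E_\mu$ of $I$ in $\mathcal C$. From
\[
I(E_\mu\cup K)+I(E_\mu\cap K)\le I(E_\mu)+I(K)
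\]
and Lemma \ref{lem:plug}, we obtain
\[
(f-\mu)|E_\mu\cap K|\le I(E_\mu\cap K)\le I(K)=(f-\mu)|K| .
\]
Thus $|K\setminus E_\mu|=0$. The last assertion of Lemma \ref{lem:plug} gives $K\subset E_\mu$, and so $K^*\subset E_\mu$. The perimeter is monotone on convex bodies, and therefore
\[
I(E)\ge I(E_\mu)\ge\Per(K^*)-\mu|\mathcal C|\qquad\text{for every }E\subset K^*.
\]
It remains to let $\eps\to0$ and $\mu\to f$.
\end{proof}

From now on, $\gamma=\frac{p+1}{p-1}$ and $w=u^{1/\gamma}$. This exponent is chosen so that
\[
|Du|^{p-2}Du=\gamma^{p-1}w^2|Dw|^{p-2}Dw .
\]
Where $w>0$ and $Dw\neq0$, we have $\Delta_1u+\Delta_pu+f=\F(w,Dw,D^2w)$, with
\[
\F(r,\xi,X)=\tr(S_1X)+r^2\tr(S_2X)+2\gamma^{p-1}|\xi|^pr+f,
\]
\[
S_1=\frac1{|\xi|}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\ge0,\qquad
S_2=\gamma^{p-1}|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big)>0 .
\]
We abbreviate $\F[\varphi]=\F(\varphi,D\varphi,D^2\varphi)$. The next lemma adapts the method of Alvarez-Lasry-Lions \cite{ALL}. The rotations are needed only in Section \ref{sec:class}.

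\begin{Lemma}\label{lem:sub}
Let $R_1,\dots,R_k$ be rotations and $w_i=w\circ R_i^{-1}$. Let $x=\sum\lambda_ix_i$, where $x_i\in R_i\overline{\Omega_+}$, $\lambda_i>0$ and $\sum\lambda_i=1$. Suppose that $\varphi$ is $C^2$ near $x$, that $\varphi(x)>0$ and $D\varphi(x)\ne0$, and that
\[
\sum\lambda_iw_i(y_i)\le\varphi\Big(\sum\lambda_iy_i\Big)\qquad\text{for }y_i\in R_i\overline{\Omega_+}\text{ near }x_i,
\]
with equality at $y_i=x_i$. Then $\F[\varphi](x)\ge0$.
\end{Lemma}

\begin{proof}
We first claim that $\F[\phi](x_0)\ge0$ whenever $\phi\in C^2$ touches $w|_{\overline{\Omega_+}}$ from above at $x_0\in\overline{\Omega_+}$ and $D\phi(x_0)\neq0$. If $w(x_0)>0$, then $w$ is a smooth solution near $x_0$ and the claim is clear. Suppose that $w(x_0)=0$ and that the claim fails, so that $\Delta_1\phi(x_0)<-f$. In $B_r(x_0)$, put
\[
\phi_r=\phi+|x-x_0|^4-r^4,\qquad U=(\phi_r)_+^\gamma,\qquad z_U=D\phi_r/|D\phi_r| .
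\]
Since $|DU|^{p-2}DU=\gamma^{p-1}(\phi_r)_+^2|D\phi_r|^{p-2}D\phi_r$, we have $\dv\tau_U=\Delta_1\phi(x_0)+o(1)<-f$ for small $r$. Also $u\le U$ on $\partial B_r(x_0)$. Lemma \ref{lem:comp} gives $u\le U=0$ near $x_0$, which contradicts $x_0\in\overline{\Omega_+}$. The claim follows, and it applies to each $w_i$.

Let $\xi=D\varphi(x)$, $r_i=w_i(x_i)$, $r=\varphi(x)=\sum\lambda_ir_i$ and $X=D^2\varphi(x)+\eps I$. The theorem on sums \cite[Theorem 3.2]{CIL} gives matrices $X_i$ such that $(\xi,X_i)$ lies in the closure of the superjet of $w_i$ at $x_i$, relative to $R_i\overline{\Omega_+}$, and
\[
\sum\lambda_i\langle X_ie_i,e_i\rangle\le\langle Xe,e\rangle\qquad\text{for all vectors }e_i,\text{ where }e=\sum\lambda_ie_i .
\]
By the claim and continuity, $\F(r_i,\xi,X_i)\ge0$. The choices $e_i=e$ and $e_i=(r_i/r)e$ give
\[
X\ge\sum\lambda_iX_i,\qquad r^2X\ge\sum\lambda_ir_i^2X_i .
\]
Hence $\F(r,\xi,X)\ge\sum\lambda_i\F(r_i,\xi,X_i)\ge0$. Let $\eps\to0$.
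\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Let $\Omega^*=\conv\Omega_+\subset\Omega$. The concave envelope of $w$ on $\overline{\Omega^*}$ is
\[
w^*(x)=\max\Big\{\sum_{i=1}^{n+1}\lambda_iw(x_i):\ x=\sum\lambda_ix_i,\ x_i\in\overline{\Omega_+},\ \lambda_i\ge0,\ \sum\lambda_i=1\Big\}.
\]
It is upper semicontinuous, positive in $\Omega^*$ and zero on $\partial\Omega^*$. Hence it is continuous. Its maximum set is $K^*$. Put $G^*=\Omega^*\setminus K^*$.

Let $x\in G^*$, take an optimal decomposition of $x$ with positive weights, and let $\xi\neq0$ be a supergradient of $w^*$ at $x$. The supporting affine function touches $w$ at each $x_i$. Thus $Dw(x_i)=\xi$ whenever $w(x_i)>0$. We may assume that $\lambda_1w(x_1)\ge w^*(x)/(n+1)$. When $x$ stays in a compact subset of $G^*$, the quantities $\lambda_1$, $w(x_1)$ and $|\xi|$ are bounded below, so $w$ is uniformly smooth near $x_1$. Replacing $x_1$ by $x_1+e/\lambda_1$, we obtain
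\[
w^*(x+e)\ge w^*(x)+\xi\cdot e-C|e|^2\qquad\text{for small }e.
\]
Therefore $w^*\in C^{1,1}_{loc}(G^*)$. Some $x_i$ satisfies $w(x_i)\ge w^*(x)$, and this point approaches $K$ as $x$ approaches $K^*$. Thus $Dw^*\to0$ at $K^*$. Applying Lemma \ref{lem:sub} at the points where $w^*$ is twice differentiable, we get $\F[w^*]\ge0$ a.e. in $G^*$.

Consequently $u^*=(w^*)^\gamma$ belongs to $C^1(\Omega^*)$, and the associated field $\tau^*$ is locally Lipschitz in $G^*$ with $-\dv\tau^*\le f$. For $\delta>0$, the function $\varphi=(u^*-u-\delta)_+$ is Lipschitz and compactly supported in $\Omega^*$. Integrate by parts over $\{u^*<a\}$ and let $a\uparrow M$. The convex bodies $\{u^*\ge a\}$ converge to $K^*$, and $|\tau^*|\to1$ on their boundaries. With Lemma \ref{lem:trace}, this gives
\[
\int_{G^*}\tau^*\cdot D\varphi\le f\int_{G^*}\varphi+\int_{\partial K^*}\varphi\le f\int\varphi+\int_{K^*}|D\varphi| .
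\]
Since $u^*$ is constant on $K^*$, we have $\tau\cdot D\varphi=-|D\varphi|-|D\varphi|^p$ a.e. there. Subtracting \eqref{eq:weak}, we find
\[
\int_{G^*}(\tau^*-\tau)\cdot D\varphi+\int_{K^*}|D\varphi|^p\le0 .
\]
By \eqref{eq:mono}, $\varphi=0$. Letting $\delta\to0$ gives $u^*\le u$, so that $\Omega_+=\Omega^*$ and $w=w^*$. By concavity, $Dw\neq0$ in $G$, and hence $w$ is smooth there.

Finally, we use the constant rank theorem of Bian-Guan \cite[Theorem 1.1]{BG}. It states that the Hessian of a smooth convex solution of a smooth elliptic equation $F(D^2W,DW,W)=0$ has locally constant rank, provided that $F(B^{-1},\xi,r)$ is convex in $(B,r)$, $B>0$, for each $\xi$. It applies to $W=-w$, because $\langle B^{-1}e,e\rangle$ and $r^2\langle B^{-1}e,e\rangle$ are convex in $(B,r)$. The set $G$ is connected, and $Dw(G)$ contains a punctured ball around the origin. By Sard's theorem, the rank is $n$.
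\end{proof}

\section{Optimal growth at the free boundary}\label{sec:growth}

We now know that $K$ is a convex body, and we place the origin in its interior. In $G$, we write
\[
v=-u,\quad m=|Dv|,\quad \nu=Dv/m,\quad \Phi=1+m^{p-1},\quad \Phi'=(p-1)m^{p-2}.
\]
The second fundamental form of the level sets is $A=m^{-1}D^2v|_{\nu^\perp}\ge0$, and $H=\tr A$.

\begin{Proposition}\label{prop:growth}
We have $m^p\ge c\min\{u,M-u\}$ in $G$. For each $\Omega'\subset\subset\Omega$, there is a constant $C$ such that
\[
m^p\le C\min\{u,M-u\}\quad\text{and}\quad H\le C\qquad\text{in }G\cap\Omega'.
\]
\end{Proposition}

The upper bounds are proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. In the above notation, \eqref{eq:main} reads
\begin{equation}\label{eq:H}
a^{ij}v_{ij}=\Phi H+\Phi'v_{\nu\nu}=f,\qquad a^{ij}=\frac\Phi m(\delta_{ij}-\nu_i\nu_j)+\Phi'\nu_i\nu_j .
\end{equation}
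The linearized operator $L=\partial_i(a^{ij}\partial_j)$ satisfies $Lv_k=0$. For a function $\phi$ of one variable, direct calculation gives
\begin{equation}\label{eq:L}
\begin{gathered}
Lv=(p-1)(\Phi'v_{\nu\nu}+m^{p-1}H),\qquad L(x\cdot Dv)=f+Lv,\\
L\phi(v)=\phi'Lv+\phi''\Phi'm^2 .
\end{gathered}
\end{equation}
Let $h$ be convex, homogeneous of degree one and smooth away from the origin, with $b=D^2h(\nu)|_{\nu^\perp}>0$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Lh}
L\,h(Dv)=a^{ij}h_{kl}(Dv)v_{ki}v_{lj}\ge\Phi\tr(AbA)\ge\frac{H^2}{\tr b^{-1}} .
\end{equation}

\subsection{The upper bound}\label{sec:upper}

Since $H\ge0$, we have $\Phi'v_{\nu\nu}\le f$. Along a gradient line of $v$, this means that $d(m^p)/dv\le p'f$. As $m\to0$ at $K$, we obtain $m^p\le p'f(M-u)$ in $G$. In particular, $\Phi$ and $m\Phi'$ are bounded.

Next, let $B=B_r(x_0)\subset\subset\Omega$ with $r\le1$, and put $\zeta=r^2-|x-x_0|^2$ and $t=u+\eps$. We bound $m\zeta t^{-1/p}$ independently of $\eps$. This function is continuous in $\overline B$ and vanishes outside $G\cap B$. So we may assume that it has a positive maximum at a point of $G\cap B$, and we compute there. Set
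\[
q=\frac{m^p}t,\qquad X=\frac m{pt},\qquad Y=\frac{\zeta_\nu}\zeta,
\]
and let $\nabla^T$ denote the part of the gradient orthogonal to $\nu$. The first order conditions are
\[
\frac{\nabla^Tm}m=-\frac{\nabla^T\zeta}\zeta,\qquad \frac{v_{\nu\nu}}m=-(X+Y).
\]
Since $m\Phi'X=q/p'$, equation \eqref{eq:H} gives
\begin{equation}\label{eq:qH}
q\le C(H+\zeta^{-1}).
\end{equation}
Differentiating $a^{ij}$, with primes denoting derivatives in $m$, we have
\[
(\partial_ia^{ij})\zeta_j=\Big(\frac\Phi m\Big)'\big(2\nabla^Tm\cdot\nabla^T\zeta+mH\zeta_\nu\big)+\frac{p-2}m\,\Phi'v_{\nu\nu}\zeta_\nu .
\]
Together with \eqref{eq:H}, this shows that $m|L\log\zeta|\le C(H\zeta^{-1}+\zeta^{-2})$. By \eqref{eq:Lh} with $h(\xi)=|\xi|$, and by \eqref{eq:L},
\begin{align*}
mL\log m&\ge\frac{H^2}{n-1}-\frac C{\zeta^2}-m\Phi'(X+Y)^2,\\
-\frac mpL\log t&\ge m\Phi'\big(pX^2-(p-1)X(X+Y)\big).
\end{align*}
The terms containing $X^2$ cancel in the sum. Using \eqref{eq:qH}, we get
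\[
0\ge\frac{H^2}{n-1}-m\Phi'\big((p+1)XY+Y^2\big)-\frac{CH}\zeta-\frac C{\zeta^2}\ge\frac{H^2}{n-1}-\frac{CH}\zeta-\frac C{\zeta^2}.
\]
Hence $H\le C/\zeta$, and $q\zeta^p\le C$ by \eqref{eq:qH}. Letting $\eps\to0$ and covering $\Omega'$ by balls, we obtain $m^p\le Cu$ in $\Omega'$.

The concavity of $w$ implies $v_{\nu\nu}\ge-m^2/u$. So \eqref{eq:H} gives $H\le f+(p-1)m^p/u\le C$ in $G\cap\Omega'$. This proves the upper bounds in Proposition \ref{prop:growth}.

\subsection{The lower bound}\label{sec:lower}

We denote by $h_E$ the support function of a convex body $E$.

\begin{Lemma}\label{lem:inner}
There exist $\lambda\in(0,f)$ and a function $h$ as in \eqref{eq:Lh} such that $h<h_K$ and $\tr b^{-1}\le\lambda$ on $\mathbb S^{n-1}$.
\end{Lemma}

\begin{proof}
By the isoperimetric inequality, there are $V_0\in(0,|K|)$ and $\delta_0>0$ such that $\Per(E)-f|E|\ge\delta_0$ whenever $|E|=V_0$. Choose $\lambda_0\in(0,f)$ with $(f-\lambda_0)|K|<\delta_0$. Let $E$ minimize $\Per(E)-\lambda_0|E|$ among the convex bodies $E\subset K$ with $|E|\ge V_0$. Since $\Per(K)=f|K|$, the minimum is less than $\delta_0$. Hence $|E|>V_0$.

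Suppose that $h_E$ is twice differentiable at $\nu_0\in\mathbb S^{n-1}$, and let $b_0=D^2h_E(\nu_0)|_{\nu_0^\perp}$. We claim that $\tr(b_0+\eps I)^{-1}\le\lambda_0$ for every $\eps>0$. For this step, take coordinates with $\nu_0=e_n$ and $Dh_E(\nu_0)=0$. For $x\in E$ and small $\xi'$, we have
\[
x_n+x'\cdot\xi'\le h_E(\xi',1)\le\tfrac12\langle(b_0+\tfrac\eps2I)\xi',\xi'\rangle .
\]
Taking $\xi'=(b_0+\frac\eps2I)^{-1}x'$, we see that the convex function
\[
\varphi(x)=x_n+\tfrac12\langle(b_0+\eps I)^{-1}x',x'\rangle
\]
is negative in $E\cap\overline B_r\setminus\{0\}$ for some $r>0$. The sets $N_\delta=E\cap\overline B_r\cap\{\varphi>-\delta\}$ have positive volume and shrink to the origin as $\delta\to0$. For small $\delta$, the set $E\setminus N_\delta$ is convex. Indeed, if a segment has its endpoints in this set, then $\varphi\le-\delta$ at both ends of its intersection with $\overline B_r$, and hence on that whole intersection. If the claim were false, we would have $\Delta_1\varphi>\lambda_0$ in $N_\delta$ for small $\delta$. The divergence theorem would then give
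\[
\lambda_0|N_\delta|<\int_{N_\delta}\dv\frac{D\varphi}{|D\varphi|}\le\Per(E)-\Per(E\setminus N_\delta),
\]
contradicting the minimality of $E$. Thus $b_0>0$ and $\tr b_0^{-1}\le\lambda_0$ almost everywhere on $\mathbb S^{n-1}$.

Fix $\theta\in(\lambda_0/f,1)$ and set
\[
h(\xi)=\theta\int_{SO(n)}h_E(R\xi)\varrho(R)\,dR,
\]
where $\varrho$ is a smooth probability density. Then $h$ is smooth away from the origin. Since $\theta h_E\le\theta h_K<h_K$, we have $h<h_K$ on $\mathbb S^{n-1}$ when $\varrho$ is concentrated near the identity. Fatou's lemma, applied to second differences, gives
\[
D^2h(\nu)\ge\theta\int R^TD^2h_E(R\nu)R\,\varrho(R)\,dR .
\]
The function $b\mapsto\tr b^{-1}$ is convex and decreasing, so $\tr b^{-1}\le\lambda:=\lambda_0/\theta<f$.
\end{proof}

In the next proof, $h$ plays the role that the radius of an inscribed ball plays in Tso's speed estimate for the Gauss curvature flow \cite{Tso}.

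\begin{proof}[Proof of the lower bound in Proposition \ref{prop:growth}]
Define
\[
Z=x\cdot Dv-h(Dv)=m\rho,\qquad \rho=x\cdot\nu-h(\nu).
\]
The vector $\nu$ is the outer normal at $x$ of a convex set containing $K$. So $x\cdot\nu\ge h_K(\nu)$, and $c\le\rho\le C$ in $G$. By \eqref{eq:L} and \eqref{eq:Lh},
\begin{equation}\label{eq:LZ}
LZ\le f+Lv-H^2/\lambda .
\end{equation}

Let $t$ be either $u$ or $M-u$. For $0<\eps<M/2$, let $\kappa$ be the infimum of $Z/(t-\eps)^{1/p}$ over $\{\eps<t\le M/2\}$. It is positive and attained, since $\{\eps\le t\le M/2\}$ is a compact subset of $G$. It suffices to bound $\kappa$ from below independently of $\eps$. This is immediate if the minimum point lies on $\{t=M/2\}$, so we assume that it is an interior point and compute there.

Write $\phi(v)=\kappa(t-\eps)^{1/p}$. Then $Z-\phi(v)$ has a local minimum equal to zero, and
\begin{equation}\label{eq:phi}
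m=\phi/\rho,\qquad \phi^{p-1}|\phi'|=\kappa^p/p,\qquad (p-1)\phi'^2+\phi\phi''=0 .
\end{equation}
Let $o(1)$ denote quantities that tend to zero with $\kappa$, uniformly in $\eps$. By \eqref{eq:phi},
\[
m^{p-1}(1+|\phi'|)=o(1).
\]
The bounded vector $\xi=x-Dh(\nu)$ can be written as $\xi=\rho\nu+\xi^T$ with $\xi^T\perp\nu$. The first order condition is $D^2v\,\xi=(\phi'-1)m\nu$. Its scalar product with $\rho\nu-\xi^T$ is
\[
\rho^2v_{\nu\nu}-mA(\xi^T,\xi^T)=(\phi'-1)m\rho .
\]
Since $0\le A\le HI$, it follows that
\[
v_{\nu\nu}=\phi'm/\rho+O\big(m(1+H)\big).
\]
In particular, $\Phi'v_{\nu\nu}=o(1)(1+H)$. Equation \eqref{eq:H} now gives $H=f+o(1)$, and then $Lv=o(1)$. Moreover, by \eqref{eq:L} and \eqref{eq:phi},
\[
L\phi(v)=\frac{m\Phi'}\rho\big((p-1)\phi'^2+\phi\phi''\big)+O(m^{p-1}|\phi'|)=o(1).
\]
Thus \eqref{eq:LZ} yields
\[
0\le L(Z-\phi(v))\le f-f^2/\lambda+o(1).
\]
As $\lambda<f$, this forces $\kappa\ge c$. We conclude by letting $\eps\to0$.
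\end{proof}

\section{Analyticity of the free boundary}\label{sec:reg}

Fix $x_0\in\Gamma$, and let $t$ and $g$ be as in Theorem \ref{thm:reg}. Put $f_0=f$ if $x_0\in\partial K$, and $f_0=-f$ otherwise. Since $|Dt|^{p-2}Dt=g|Dg|^{p-2}Dg$, we have
\begin{equation}\label{eq:g}
\dv\Big(\big(1+g|Dg|^{p-1}\big)\frac{Dg}{|Dg|}\Big)=f_0\qquad\text{in }G\text{ near }x_0 .
\end{equation}
Moreover, $|Dg|^p=m^p/(p't)$ lies between two positive constants by Proposition \ref{prop:growth}.

We straighten $\Gamma$ by taking $g$ as an independent variable, as is done for the porous medium equation in \cite{DH}. This replaces the partial Legendre transform of \cite{JTX}. Since $x\cdot\nu\ge h_K(\nu)\ge c$, one of the choices $e_n=\pm x_0/|x_0|$ gives $g_n\ge c$ in $G$ near $x_0$. The level sets $\{g=y\}$ are then graphs $x_n=\psi(x',y)$ for small $|x'|$ and $y>0$, and $\Gamma$ is the graph of $\psi(\cdot,0)$. Write
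\[
P=\nabla'\psi,\qquad \eta=\psi_y,\qquad \omega=\sqrt{1+|P|^2},\qquad Q=|Dg|^p=(\omega/\eta)^p .
\]
Proposition \ref{prop:growth} gives
\begin{equation}\label{eq:bounds}
c\le\eta\le C,\qquad |P|+|\nabla'P|\le C .
\end{equation}
In the variables $(x',y)$, the divergence of a field $V$ is $\eta^{-1}[\dv'(\eta V')+\partial_y(V_n-P\cdot V')]$. Using $P_y=\nabla'\eta$, we rewrite \eqref{eq:g} as
\begin{equation}\label{eq:psi}
Q+\frac y{p'}Q_y=f_0+\dv'\Big(\big(1+yQ^{1/p'}\big)\frac P\omega\Big).
\end{equation}

The field under $\dv'$ is the gradient in $P$ of $\Lambda=\omega+\frac yp\omega^p\eta^{1-p}$, and $\Lambda_\eta=-yQ/p'$. Regarding $Q$ as a function of $(P,\eta)$, set
\[
B_i=-\frac{Q_{P_i}}{p'},\qquad B_0=-\frac{Q_\eta}{p'}=\frac{(p-1)Q}\eta,\qquad F_i=\frac{Q^{1/p'}P_i}\omega\qquad(i<n).
\]
For a constant $a$, define
\[
\mathcal L_a\phi=\sum_{i,j<n}\partial_i\big(\Lambda_{P_iP_j}\phi_j\big)+\sum_{i<n}\partial_i(yB_i\phi_y)+(a+y\partial_y)\Big(\sum_{j<n}B_j\phi_j+B_0\phi_y\Big).
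\]
Differentiating \eqref{eq:psi} in $x_k$ and in $y$ gives $\mathcal L_{p'}P_k=0$ and $\mathcal L_{p'+1}\eta+\dv'F=0$. Now let $y=s^2/4$, so that
\[
\eta=2\psi_s/s .
\]
Since $2p'-1=\gamma$, in the variables $(x',s)$ these equations become
\begin{equation}\label{eq:system}
\dv(s^\gamma\A\nabla P_k)=0,\qquad \dv\big(s^{\gamma+2}(\A\nabla\eta+F)\big)=0,
\end{equation}
where
\[
\A=\begin{pmatrix}\Lambda_{P_iP_j}&\frac s2B_i\\[2pt] \frac s2B_j&B_0\end{pmatrix},\qquad F=(F_1,\dots,F_{n-1},0).
\]
Both $\A$ and $F$ are analytic functions of $(s,P,\eta)$. By \eqref{eq:bounds}, the symmetric matrix $\A$ is uniformly elliptic for small $s$.

The following lemma extends the H\"older estimate in \cite[Section 5]{JTX}, whose barrier comes from De Silva-Savin \cite{DS}. We allow mixed derivatives and quadratic growth in the gradient. Let $\mathcal Z_r=B_r'\times(0,r)$.

\begin{Lemma}\label{lem:holder}
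Let $\M=a^{ij}\partial_{ij}+\beta a^{nn}s^{-1}\partial_s$, where $\beta>1$ is a constant and $(a^{ij})$ is bounded and uniformly elliptic. If $\eta\in C^2(\mathcal Z_1)$ is bounded and $|\M\eta|\le C(1+|\nabla\eta|^2)$, then $\eta\in C^\alpha(\overline{\mathcal Z_{1/2}})$ for some $\alpha>0$.
\end{Lemma}

\begin{proof}
Choose $N$ with $\M(Ns^2-|x'|^2)\ge1$, and then $\ell\le1/4$ with $N\ell^2\le1/4$. Suppose that $W\ge0$ satisfies $\M W\le\eps_0$ in $\mathcal Z_1$, and that $W\ge1$ on at least half of $\Sigma=B'_{1/2}\times(\frac14,\frac12)$. For small $\eps_0$, the interior weak Harnack inequality of Krylov and Safonov gives $W\ge c_1>\eps_0$ on $B'_{3/4}\times\{\ell\}$. Since $\M s^{1-\beta}=0$, we can compare $W$ in $B'_{3/4}\times(0,\ell)$ with
\[
c_1\big(\tfrac14-|x'|^2+Ns^2\big)-\eps s^{1-\beta}.
\]
This function is negative on the lateral boundary and near $s=0$, and is less than $c_1$ on the top. Letting $\eps\to0$, we obtain $W\ge c_1/8$ in $\mathcal Z_\ell$.

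Let $\eta_-$ and $\eta_+$ be the infimum and supremum of $\eta$ in $\mathcal Z_r$. For a large fixed $N_0$, the functions $W_\pm=1-e^{-N_0|\eta-\eta_\pm|}$ satisfy $\M W_\pm\le C$ in $\mathcal Z_r$, and are comparable to $|\eta-\eta_\pm|$. One of them is at least $c(\eta_+-\eta_-)$ on half of $r\Sigma$. Rescaling and applying the previous paragraph, we get
\[
\osc_{\mathcal Z_{\ell r}}\eta\le(1-c)\osc_{\mathcal Z_r}\eta+Cr^2 .
\]
This holds around every point of $\{s=0\}$. The same decay holds in balls of radius at most half the distance from their centers to $\{s=0\}$, directly by the weak Harnack inequality. Iterating the two estimates proves the lemma.
\end{proof}

For higher regularity, we use the Schauder estimates of Terracini-Tortone-Vita \cite[Theorems 1.1 and 2.1]{TTV}. Let $\beta>-1$ and $k\ge0$, let $\A$ be symmetric and uniformly elliptic, and let $\A,F\in C^{k,\alpha}(\overline{B_1^+})$. Suppose that $\phi\in H^1(B_1^+,s^\beta)$ solves $\dv(s^\beta(\A\nabla\phi+F))=0$ against test functions in $C_c^\infty(B_1)$. Then $\phi$ is locally $C^{k+1,\alpha}$ up to $\{s=0\}$, and
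\begin{equation}\label{eq:TTV}
\|\phi\|_{C^{1,\alpha}(B_{3/4}^+)}\le C\big(\|\phi\|_{L^2(B_1^+,s^\beta)}+\|F\|_{C^\alpha(B_1^+)}\big).
\end{equation}

\begin{Lemma}\label{lem:smooth}
The function $U=(P,\eta)$ is $C^\infty$ in $(x',s)$ up to $\{s=0\}$.
\end{Lemma}

\begin{proof}
We expand the second equation in \eqref{eq:system}. By \eqref{eq:bounds} and $P_s=\frac s2\nabla'\eta$, we have $|\nabla P|\le C(1+|\nabla\eta|)$. Also $F_n=0$, and $\A^{nj}=O(s)$ for $j<n$. Therefore
\[
\Big|\A^{ij}\eta_{ij}+\frac{\gamma+2}s\A^{nn}\eta_s\Big|\le C(1+|\nabla\eta|^2),
\]
and $\eta\in C^\alpha$ by Lemma \ref{lem:holder}. Since $\psi$ is Lipschitz and $\nabla'P$ is bounded, interpolation gives $P\in C^{1/2}$. Hence $\A$ and $F$ are H\"older continuous.

The weights in \eqref{eq:system} have exponents $\beta>1$. So there are cutoff functions $\chi_\eps(s)$, equal to $0$ for $s<\eps$ and to $1$ for $s>2\eps$, with $\int s^\beta|\chi_\eps'|^2\,ds\to0$. As $U$ is bounded, the Caccioppoli inequality with these cutoffs shows that each component of $U$ has finite weighted energy, and solves its equation against test functions that need not vanish on $\{s=0\}$. By the Schauder estimates, $U\in C^{k,\alpha}$ implies $U\in C^{k+1,\alpha}$ near each boundary point. The lemma follows by induction.
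\end{proof}

To obtain analyticity, we let tangential translations act as parameters, following Angenent \cite{An} and Koch-R\"uland-Shi \cite{KRS}.

\begin{Lemma}\label{lem:analytic}
The function $U(\cdot,0)$ is real analytic.
\end{Lemma}

\begin{proof}
Let $\A_0=\A(0,U(0))$, and let $\beta_k\in\{\gamma,\gamma+2\}$ be the exponent in the equation for $U_k$. Suppose that $\phi\in C^{1,\alpha}(\overline{B_1^+})$ is supported in $B_{1/2}$ and solves $\dv(s^{\beta_k}(\A_0\nabla\phi+\widetilde F))=0$. Then
\begin{equation}\label{eq:apriori}
\|\phi\|_{C^{1,\alpha}}\le C_0\|\widetilde F\|_{C^\alpha}.
\end{equation}
Indeed, the energy estimate and the Poincar\'e inequality in $x'$ control the $L^2$ term in \eqref{eq:TTV}.

Write $z=(x',s)$, and take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ in $B_{1/4}$. For small $r>0$ and $a\in\R^{n-1}$, set
\[
T_a(z)=z+\chi(z)(a,0),\qquad U^a(z)=U(rT_a(z)),\qquad \phi^a=U^a-U^0 .
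\]
The diffeomorphism $T_a$ preserves $s$. Hence $U^a$ solves \eqref{eq:system} in $B_1^+$, with $\A$ and $F$ replaced by
\[
(\det DT_a)(DT_a)^{-1}\A(rs,U^a)(DT_a)^{-T}\quad\text{and}\quad r(\det DT_a)(DT_a)^{-1}F(rs,U^a).
\]
Subtracting the equations for $a=0$, we obtain
\[
\dv\big(s^{\beta_k}(\A_0\nabla\phi_k^a+N_k(a,\phi^a))\big)=0 .
\]
Here $N$ is an analytic map from a neighborhood of the origin in $\R^{n-1}\times C^{1,\alpha}$ into $C^\alpha$, and $N(0,0)=0$. Since $\|U^0-U(0)\|_{C^{1,\alpha}}\le Cr$, we have $\|D_\phi N(0,0)\|\le Cr$. Fix $r$ so that this norm is at most $1/(2C_0)$.

By Lemma \ref{lem:smooth}, the map $a\mapsto\phi^a\in C^{1,\alpha}$ is smooth. Its Taylor coefficients $\phi_\mu$ at $a=0$ are supported in $B_{1/2}$. Differentiate the equation in $a$, apply \eqref{eq:apriori} to $\phi_\mu$, and absorb the term $D_\phi N(0,0)\phi_\mu$. We find that the formal series $S(\theta)=\sum_{|\mu|\ge1}\|\phi_\mu\|_{C^{1,\alpha}}\theta^{|\mu|}$ satisfies
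\[
S\le C\theta+\sum_{j\ge2}C^j(\theta+S)^j
\]
coefficient by coefficient. By the implicit function theorem, the corresponding equality has an analytic solution vanishing at $\theta=0$. By induction, its coefficients dominate those of $S$. Thus $\|\phi_\mu\|_{C^{1,\alpha}}\le C^{|\mu|}$. In $B_{1/4}^+$ we have $\mu!\,\phi_\mu=\partial_{x'}^\mu U^0$. Therefore $|\partial^\mu_{x'}U^0|\le C^{|\mu|}\mu!$ there, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:analytic}, $\psi(\cdot,0)$ is analytic, and so is $\Gamma$. In the variable $s$, the functions $P$ and $Q$ satisfy
\begin{equation}\label{eq:fuchs}
P_s=\frac s2\nabla'\big(\omega Q^{-1/p}\big),\qquad
Q+\frac s{2p'}Q_s=f_0+\dv'\Big(\Big(1+\frac{s^2}4Q^{1/p'}\Big)\frac P\omega\Big).
\end{equation}
At $s=0$, the second equation gives $Q=f-H$ on $\partial K$ and $Q=H-f$ on $\Omega\cap\partial\Omega_+$. Since $Q\ge c$, we obtain \eqref{eq:fbc} and the strict inequalities for $H$.

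System \eqref{eq:fuchs} determines all the Taylor coefficients of $P$ and $Q$ in $s$ recursively from $P(\cdot,0)$. It is invariant under $s\mapsto-s$, so the odd coefficients vanish. By Whitney's theorem on even functions, $P$ and $Q$ are smooth functions of $(x',y)$ up to $y=0$. Hence $\psi$ is smooth. Since $\psi_y\ge c$, so is $g$.
\end{proof}

\section{Uniform convexity and classification of the plugs}\label{sec:class}

In \cite{Sav,JTX}, the lower bound for the curvatures of the free boundary comes from an upper bound for the second derivatives of the Legendre transform. We use the same principle, with a comparison of second differences in place of the Pogorelov estimate.

\begin{Proposition}\label{prop:uc}
The principal curvatures of $\partial K$ are positive.
\end{Proposition}

\begin{proof}
Let $t=M-u$ and $O=\{t<t_0\}$, where $t_0>0$ is small. By Theorem \ref{thm:reg}, $f-H\ge c$ in $O\setminus K$. Put
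\[
u_\eps(x)=M-(1+N\eps)\,t\Big(\frac x{1+\eps}\Big).
\]
In $O\setminus(1+\eps)K$, with $H$ evaluated at $x/(1+\eps)$, we have
\begin{equation}\label{eq:super}
-\Delta_1u_\eps-\Delta_pu_\eps=\frac H{1+\eps}+\frac{(1+N\eps)^{p-1}}{(1+\eps)^p}(f-H)>f,
\end{equation}
provided that $N$ is large and fixed and $\eps>0$ is small. By Proposition \ref{prop:growth},
\[
\partial_\eps u_\eps|_{\eps=0}=x\cdot Dt-Nt\ge ct_0^{1/p}-Nt_0\qquad\text{on }\partial O .
\]
After decreasing $t_0$, we therefore have $u_\eps\ge u+c\eps$ on $\partial O$ for all small $\eps$.

Let $R_\theta$ be the rotation by a small angle $\theta>0$ in some two-dimensional plane through the origin. For $x\in\overline O$, define
\[
W_\theta(x)=\max\Big\{\frac{w(x_1)+w(x_2)}2:\ x=\frac{R_\theta x_1+R_{-\theta}x_2}2,\ x_1,x_2\in\overline{\Omega_+}\Big\}.
\]
Since $D^2w<0$ in $G$, the Legendre transform $\widehat w(\xi)=\max_{\overline{\Omega_+}}(w(x)-\xi\cdot x)$ is smooth near the compact set $Dw(\partial O)$. For $x\in\partial O$ and $\xi=Dw(x)$, it follows that
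\[
W_\theta(x)\le\xi\cdot x+\frac{\widehat w(R_{-\theta}\xi)+\widehat w(R_\theta\xi)}2\le\xi\cdot x+\widehat w(\xi)+C\theta^2=w(x)+C\theta^2 .
\]
Thus $W_\theta^\gamma\le u_\eps$ on $\partial O$ if $\eps=C_1\theta^2$, with $C_1$ large and independent of $\theta$.

Suppose that $W_\theta^\gamma-u_\eps$ has a positive maximum $\delta$ over $\overline O$. Since $W_\theta^\gamma\le M$, it is attained at a point of $O\setminus(1+\eps)K$. Near that point, $\varphi=(u_\eps+\delta)^{1/\gamma}$ is smooth, has nonzero gradient, and touches $W_\theta$ from above. Lemma \ref{lem:sub} gives $\F[\varphi]\ge0$ there, whereas \eqref{eq:super} gives $\F[\varphi]<0$. Hence $W_\theta^\gamma\le u_\eps$ in $O$. Comparing the sets where these functions equal $M$, we obtain
\[
\tfrac12(R_\theta K+R_{-\theta}K)\subset(1+C_1\theta^2)K .
\]
Equivalently,
\begin{equation}\label{eq:second}
\tfrac12\big(h_K(R_\theta\nu)+h_K(R_{-\theta}\nu)\big)\le(1+C_1\theta^2)h_K(\nu)\qquad\text{for all }\nu\in\mathbb S^{n-1}.
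\end{equation}

Assume that a principal curvature vanishes at $x_0\in\partial K$. Let $e$ be its direction and $\nu$ the outer normal, and rotate in the plane of $e$ and $\nu$. Since $x_0\pm re-Cr^3\nu\in K$ for small $r>0$, the left-hand side of \eqref{eq:second} is at least $h_K(\nu)\cos\theta+r\sin\theta-Cr^3$. With $r=c\sqrt\theta$, this exceeds $h_K(\nu)+c'\theta^{3/2}$ for small $\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The conditions are necessary by Lemma \ref{lem:plug}, Theorems \ref{thm:concave} and \ref{thm:reg}, and Proposition \ref{prop:uc}.

Conversely, let $K$ satisfy them. We first solve \eqref{eq:g}, with $f_0=f$, near $\partial K$. This is a singular Cauchy problem of the type studied by Baouendi-Goulaouic \cite{BaG}, and we give the short argument. Write $K$ locally as $\{x_n\le\psi_0(x')\}$, and put $P_0=\nabla'\psi_0$ and $Q_0=f-H>0$. The substitution $P=P_0+sW_1$, $Q=Q_0+W_2$ turns \eqref{eq:fuchs} into
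\[
(s\partial_s+1)W_1=s\,\mathcal G_1,\qquad (s\partial_s+2p')W_2=s\,\mathcal G_2,\qquad W|_{s=0}=0,
\]
where $\mathcal G=\mathcal G(s,x',W,\nabla'W)$ is analytic. The recursion for the coefficient of $s^k$ is that of the regular Cauchy problem $W_s=\mathcal G$, except that one divides by $k+1$ or $k+2p'$ instead of $k$. So the majorants in the Cauchy-Kovalevskaya theorem also dominate our formal solution, and it converges.

As in the proof of Theorem \ref{thm:reg}, $P$ and $Q$ are even in $s$. Hence they are analytic in $(x',y)$. The function $\psi=\psi_0+\int_0^y\omega Q^{-1/p}$ satisfies $\nabla'\psi=P$ and \eqref{eq:psi}. Inverting it in $y$, we obtain a local analytic solution $g$ of \eqref{eq:g} with $g=0$ and $\partial_\nu g>0$ on $\partial K$. Such a solution is unique, because \eqref{eq:fuchs} determines its Taylor series. The local solutions therefore define one function $g$ near $\partial K$.

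Since $\partial K$ has positive principal curvatures, $\{g=y_0\}$ bounds a convex domain $\Omega$ for small $y_0>0$. Define $u\in C^1(\overline\Omega)$ by
\[
u=\frac{y_0^{p'}-g^{p'}}{p'}\quad\text{in }\overline\Omega\setminus K,\qquad u=\frac{y_0^{p'}}{p'}\quad\text{in }K .
\]
Its field $\tau$ satisfies $-\dv\tau=f$ in $\Omega\setminus K$ and $\tau=-\nu$ on $\partial K$. For $\varphi\in C_c^\infty(\Omega)$, convexity and integration by parts give
\begin{align*}
J(u+\varphi)-J(u)&\ge\int_{\Omega\setminus K}\tau\cdot D\varphi+\int_K|D\varphi|-f\int_\Omega\varphi\\
&=\int_{\partial K}\varphi+\int_K|D\varphi|-f\int_K\varphi .
\end{align*}
By \eqref{eq:class} and (A2), inequality \eqref{eq:trace} holds for $K$. Applying it to $\|\varphi\|_{L^\infty}-\varphi$ and using $\Per(K)=f|K|$, we see that the last expression is nonnegative. Hence $u$ minimizes \eqref{eq:J}, and its plug is $K$.
\end{proof}

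\begin{proof}[Proof of Corollary \ref{cor:plane}]
A planar convex body $K$ has an analytic boundary with $0<H<f$ if and only if $h_K$ is analytic on the circle and $h_K''+h_K>1/f$. This means that $K=K_0+\overline B_{1/f}$, where $K_0$ is bounded by an analytic curve of positive curvature. As in the description of planar Cheeger sets by Kawohl and Lachand-Robert \cite{KL}, Steiner's formulas give
\[
\Per(K)=\Per(K_0)+\frac{2\pi}f,\qquad |K|=|K_0|+\frac{\Per(K_0)}f+\frac\pi{f^2}.
\]
Thus $\Per(K)=f|K|$ exactly when $|K_0|=\pi/f^2$, and Theorem \ref{thm:class} applies.
\end{proof}

\end{document}
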